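\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ML}{\operatorname{ML}}
\newcommand{\Modes}{\operatorname{Modes}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[ML-degree and modes of latent class models]{The maximum likelihood degree and the number of modes of latent class models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the growth of the maximum likelihood degree of the latent class model with $r$ classes and $k\geq3$ observed variables, each with $d$ states. Its logarithm is asymptotic to $D\log(N/D)$, where $N=d^k$ and $D=(r-1)(k(d-1)+1)$, throughout the range $D\leq N^{1-\kappa}$. When $r=N^{o(1)}$, the logarithm of the largest number of local maxima of the likelihood has the same order. In particular, with two classes and $k$ binary variables there are $2^{(1+o(1))k^2}$ complex critical points, and there can be $2^{(1/8-o(1))k^2}$ local maxima.
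\end{abstract}

\maketitle

\section{Introduction and results}

Fix integers $k\geq3$ and $d,r\geq2$, and write $[d]:=\{0,\ldots,d-1\}$. A data table $u\in\NN^{[d]^k}$ records joint observations of $k$ random variables with $d$ states each. Its {\em likelihood function} is $\ell_u(p)=\prod_\alpha p_\alpha^{u_\alpha}$, where $\alpha$ runs over the {\em cells} $[d]^k$. The {\em latent class model}, or naive Bayes model, assumes that the variables become independent once a hidden variable with $r$ states is known. It consists of the probability distributions of the form
\begin{equation}\label{eq:Model}
p_\alpha=\sum_{c=0}^{r-1}a_{c1}(\alpha_1)\,a_{c2}(\alpha_2)\cdots a_{ck}(\alpha_k)
\end{equation}
with non-negative vectors $a_{cj}\in\RR^{[d]}$. We write $p_+$ for the sum of the entries of $p$.

Two numbers measure how hard it is to maximize $\ell_u$ on this model. Let $X$ be the closure of the set of complex tables \eqref{eq:Model}; this is the cone over the $r$-th secant variety of a Segre variety. The {\em ML-degree} $\ML(k,d,r)$ counts, for general $u$, the critical points of $\ell_u$ on the smooth locus of $X\cap\{p_+=1\}$ that have no zero entry \cite{CHKS,HKS}. The second number concerns local search methods such as the EM algorithm. A {\em mode} is a distribution given by positive parameters at which $\log\ell_u$, as a function on the parameter space of the model, has a local maximum with negative definite Hessian. Let $\Modes(k,d,r)$ be the largest number of modes for a single table $u$. Since we count distributions, relabelling the classes does not produce new modes.

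Most of what is known concerns two observed variables. There, Hauenstein, Rodriguez, and Sturmfels computed ML-degrees and local maxima for small formats \cite{HRS}, Draisma and Rodriguez proved a duality between ranks \cite{DR}, and Rodriguez and Wang found a recursion for the ML-degree with two classes \cite{RW}. Fienberg, Hersh, Rinaldo, and Zhou exhibited tables with several local maxima, and described higher-dimensional tables as an open area \cite{FHRZ}. Since then, the boundary of the binary two-class model has been stratified \cite{Allman}, and ML-degrees of small models of symmetric tensors have been found numerically \cite{ST}. General upper bounds are given in \cite{CHKS}. To our knowledge, the growth of neither $\ML(k,d,r)$ nor $\Modes(k,d,r)$ has been determined for $k\geq3$.

Set
\[
N:=d^k,\qquad b:=k(d-1)+1,\qquad D:=(r-1)b,\qquad Q:=N/D.
\]
So $N$ is the number of cells, and $D$ is the number of parameters that the model has beyond those of the independence model. All asymptotic statements are for $N\to\infty$, and each of $k,d,r$ may vary.

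\begin{thm}[Growth of the ML-degree]\label{thm:ML}
Fix $\kappa>0$. If $D\leq N^{1-\kappa}$, then
\[ \log\ML(k,d,r)=(1+o(1))\,D\log(N/D). \]
\end{thm}

For fixed $r$ this gives $\ML(k,2,r)=2^{(r-1+o(1))k^2}$ for binary variables, and $\ML(3,d,r)=d^{(6(r-1)+o(1))d}$ for three-way tables.

Many complex critical points need not mean many modes. For latent class models, however, the two numbers have logarithms of the same order.

\begin{thm}[Growth of the number of modes]\label{thm:Modes}
If $r=N^{o(1)}$, then
\[ \bigl(\tfrac1{32}-o(1)\bigr)D\log(N/D)\leq\log\Modes(k,d,r)\leq(1+o(1))\,D\log(N/D). \]
For binary variables, moreover, $\log_2\Modes(k,2,r)\geq(\tfrac18-o(1))\lfloor r/2\rfloor k^2$.
\end{thm}

For the upper bounds we treat the entry-wise quotient of $u$ by $p$ as a new unknown, as is done for matrices in \cite{HRS,DR}. The equations that express the equality of marginals do not involve this unknown, which is why $r-1$ appears in $D$ rather than $r$. The three lower bounds follow a common pattern. We let most of the data tend to zero. This freezes some parameters and leaves a simpler function of the others. For Theorem~\ref{thm:ML} we make this function concave on each chamber of a hyperplane arrangement, so that each chamber contributes a critical point, as in Varchenko's theorem \cite{Varchenko}. For Theorem~\ref{thm:Modes} we make it a sum of functions of four variables, each with many local maxima.

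\section{The upper bound}

It is convenient to drop the constraint $p_+=1$ and work with
\[ L_u(p):=\sum_\alpha u_\alpha\log p_\alpha-p_+. \]
At real points we read $\log p_\alpha$ as $\log|p_\alpha|$. If $\hat p_+=1$, then $L_u(\lambda\hat p)=\log\ell_u(\hat p)+u_+\log\lambda-\lambda$. So for $u_+\neq0$, scaling by $u_+$ identifies the critical points of $\ell_u$ with those of $L_u$, and it preserves non-degenerate local maxima.

Let $\Theta$ be the variety of $r$-tuples of rank-one tensors $a_{c1}\otimes\cdots\otimes a_{ck}$ without zero entries. Setting one entry of each $a_{cj}$ with $j\geq2$ equal to $1$ identifies $\Theta$ with $(\CC^*)^{rb}$. Then \eqref{eq:Model} is a map $p:\Theta\to X$ given by polynomials of degree at most $k$. By B\'ezout's theorem, each fibre of $p$ has at most $k^{rb}$ isolated points. Let $\Theta'\subseteq\Theta$ be the open set where $p$ has injective differential and no $p_\alpha$ vanishes.

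\begin{lm}\label{lm:Count}
Suppose that $\Theta'$ is non-empty. For general $u$, the function $L_u$ has exactly $\delta\cdot\ML(k,d,r)$ critical points in $\Theta'$, where $1\leq\delta\leq k^{rb}$. For no $u$ does it have more non-degenerate critical points in $\Theta'$.
\end{lm}

\begin{proof}
For $\theta\in\Theta'$, the condition $\sum_\alpha(u_\alpha/p_\alpha-1)\,dp_\alpha=0$ consists of $rb$ independent affine-linear equations in $u$. So the critical pairs $(\theta,u)$ form an irreducible variety of dimension $N$. Hence, for general $u$, the critical points are finite in number and avoid any prescribed proper closed subset of $\Theta'$. The same reasoning applies on the smooth locus of $X$. Over a dense open subset of $X$, the map $p$ is an unramified cover of some degree $\delta\leq k^{rb}$, and the count follows. The last statement holds because non-degenerate critical points persist when $u$ is perturbed.
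\end{proof}

\begin{prop}\label{prop:Upper}
For every $u$, the function $L_u$ has at most $\binom{N+D}{D}(2k)^{rb}$ isolated critical points in the part of $\Theta$ where no $p_\alpha$ vanishes.
\end{prop}

\begin{proof}
Use as coordinates the $b$ parameters $t$ of class $0$, and the $D$ entry-wise quotients $y$ of the parameters of the other classes by $t$. Then $p_\alpha=t^\alpha g_\alpha(y)$, where $t^\alpha$ is a monomial and both factors have degree at most $k$. Put $w_\alpha:=u_\alpha/g_\alpha$. The critical equations become
\[
\sum_{\alpha:\,\alpha_j=s}(u_\alpha-t^\alpha g_\alpha)=0,\qquad
\sum_\alpha(w_\alpha-t^\alpha)\frac{\partial g_\alpha}{\partial y_i}=0,\qquad
w_\alpha g_\alpha=u_\alpha.
\]
The first group has one equation for each of the $b$ coordinates $t_j(s)$, and does not involve $w$. The other two groups contain $D+N$ equations, each of degree at most $1$ in $w$. All equations have degree at most $2k$ in $(t,y)$.

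Isolated critical points give isolated solutions of this square system. By the multihomogeneous B\'ezout theorem \cite{MS}, their number is at most the coefficient of $W^NZ^{rb}$ in $(2kZ)^b(W+2kZ)^{N+D}$. This is the stated bound.
\end{proof}

The hypothesis of Theorem~\ref{thm:Modes} implies $D\leq N^{1/2}$ for large $N$. So in both theorems $\log Q$ is at least a constant times $\log N$, and hence $\log k=o(\log Q)$. Since $rb\leq2D$, we have
\begin{equation}\label{eq:Negligible}
\log\,(2k)^{rb}=o(D\log Q).
\end{equation}
Also $\binom{N+D}{D}\leq(e(Q+1))^D$. This proves the upper bound in Theorem~\ref{thm:Modes}. It also proves the one in Theorem~\ref{thm:ML}, because Sections~\ref{sec:States} and~\ref{sec:Variables} show that $\Theta'$ is non-empty.

\section{Degenerating the data}

The following construction is related to the soft limits of \cite{Agostini} and to the tropical study of secant varieties in \cite{Draisma}.

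A {\em frame} is a choice of a non-empty box $A_c=A_{c1}\times\cdots\times A_{ck}\subseteq[d]^k$ for each class $c$. We call the entry $a_{cj}(s)$ {\em heavy} if $s\in A_{cj}$, and {\em light} otherwise. Write $a$ for the heavy entries and $x$ for the light ones. Let $\rho(\alpha)$ be the Hamming distance from $\alpha$ to $A:=\bigcup_cA_c$. Then
\[ p_\alpha(a,\eps x)=\eps^{\rho(\alpha)}\bigl(\bar p_\alpha(a,x)+O(\eps)\bigr), \]
where $\bar p_\alpha$ is the sum of the terms in \eqref{eq:Model} whose box is nearest to $\alpha$. For $\alpha\in A$ this depends only on $a$, and for $\rho(\alpha)=1$ it is linear in $x$. The frame is {\em regular} if the following hold for general $a$:
\begin{itemize}
\item[(R1)] the map $a\mapsto(\bar p_\alpha)_{\alpha\in A}$ has injective differential, modulo the rescalings that fix each rank-one tensor; and
\item[(R2)] the linear map $x\mapsto(\bar p_\alpha)_{\rho(\alpha)=1}$ is injective.
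\end{itemize}

\begin{lm}\label{lm:Regular}
A frame is regular in each of the following cases:
\begin{enumerate}
\item the boxes are pairwise at distance at least $3$;
\item all boxes equal $A$, and the tangent spaces to the cone of rank-one tensors in $\CC^A$ at $r$ general points are linearly independent;
\item all boxes equal $A$, and $A$ contains $r$ cells pairwise at distance at least $3$.
\end{enumerate}
\end{lm}

\begin{proof}
In case (1), every cell with $\rho(\alpha)\leq1$ has a unique nearest box. The cells of $A_c$ record the heavy rank-one tensor of class $c$. Each light entry, multiplied by a product of heavy ones, occurs as some $\bar p_\alpha$ with $\rho(\alpha)=1$.

In case (2), condition (R1) is the hypothesis. Fix $j$ and consider the $r$ tensors $\bigotimes_{i\neq j}a_{ci}$ formed from heavy entries. Tensoring them with a fixed unit vector in position $j$ gives non-zero vectors in the $r$ tangent spaces, so they are independent. Hence the cells that leave $A$ only by having $\alpha_j=s$ determine all $a_{cj}(s)$, which is (R2).

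Case (3) reduces to (2), as in \cite{CGG}. Indeed, the tangent space at the unit tensor of a cell is spanned by the unit tensors of the cells at distance at most $1$.
\end{proof}

Given real values $a^0$ for the heavy entries, with zeroes allowed, and weights $v_\alpha\geq0$ for $\alpha\notin A$, define the {\em limit function}
\[ E(x):=\sum_{\alpha:\,v_\alpha>0}v_\alpha\log|\bar p_\alpha(a^0,x)|-\sum_{\rho(\alpha)=1}\bar p_\alpha(a^0,x). \]

\begin{lm}\label{lm:Limit}
Suppose that the frame is regular and that $E$ has $M$ non-degenerate real local maxima.
\begin{enumerate}
\item If $v_\alpha>0$ whenever $\rho(\alpha)=1$, then $\Theta'\neq\emptyset$ and $\ML(k,d,r)\geq M/k^{rb}$.
\item If $a^0$ is non-negative and the $M$ maxima have positive coordinates, then $\Modes(k,d,r)\geq M/k^{rb}$.
\end{enumerate}
\end{lm}

\begin{proof}
The $M$ maxima survive small changes of $a^0$ and of the positive weights. So we may replace $a^0$ by a nearby general real point $a^*$, taken positive in case (2). Rescale the vectors $a_{cj}$ so that one heavy entry of each $a_{cj}$ with $j\geq2$ equals $1$, and keep these entries fixed from now on. The function
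\[ L^0(a):=\sum_{\alpha\in A}\bigl(\bar p_\alpha(a^*)\log\bar p_\alpha(a)-\bar p_\alpha(a)\bigr) \]
has a critical point at $a^*$, with Hessian $H^0=-\sum_{\alpha\in A}(d\bar p_\alpha)^2/\bar p_\alpha$. By (R1), this form is negative definite for general positive $a^*$. Hence it is non-degenerate for general $a^*$.

Next we arrange that no coordinate of $x$ and no $\bar p_\alpha$ vanishes at any of the $M$ maxima. In case (2) this is automatic. In case (1), let $H$ be the Hessian of $E$ at a maximum. The derivative of that maximum with respect to $v_\alpha$ is $-H^{-1}d_x\log\bar p_\alpha$. By (R2), these vectors span, so the maximum depends submersively on the positive weights. Each $\bar p_\alpha(a^*,\cdot)$ with $\alpha\notin A$ is a non-zero polynomial, so a small change of the weights does what we want. After one more perturbation we may assume that $v_\alpha>0$ for all $\alpha\notin A$.

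Now take $u_\alpha:=\bar p_\alpha(a^*)$ for $\alpha\in A$, and $u_\alpha:=\eps v_\alpha$ otherwise. Up to a term independent of $(a,x)$,
\[ L_u(a,\eps x)=L^0(a)+\eps E_1(a,x,\eps), \]
where $E_1$ is analytic near the points in question. Moreover $E_1(a^*,x,0)=E(x)$, because the first-order contribution of a cell $\alpha\in A$ carries the factor $u_\alpha/\bar p_\alpha(a)-1$, which vanishes at $a^*$.

The equations $\partial_aL_u=0$ and $\eps^{-1}\partial_xL_u=0$ extend analytically to $\eps=0$. There their Jacobian is block triangular, with diagonal blocks $H^0$ and $H$. By the implicit function theorem, each of the $M$ maxima gives a critical point of $L_u$ for small $\eps>0$. After multiplying the $x$-rows and the $x$-columns by $\eps^{-1/2}$, its Hessian tends to $H^0\oplus H$. So this critical point is non-degenerate, and in case (2) it is a positive local maximum.

These points lie in $\Theta'$. Indeed, the map $(a,x)\mapsto(\eps^{-\rho(\alpha)}p_\alpha(a,\eps x))_{\rho(\alpha)\leq1}$ converges, with its derivatives, to a map that has injective differential by (R1) and (R2). Statement (1) now follows from Lemma~\ref{lm:Count}.

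In case (2), perturb $u$ to a rational table and scale it to an integral one. The $M$ maxima are isolated in their fibres, so they give at least $M/k^{rb}$ different tables $p$. All of these have $p_+=u_+$, so they give different distributions.
\end{proof}

By \eqref{eq:Negligible}, the factor $k^{rb}$ is harmless. Every sequence of triples $(k,d,r)$ has a subsequence on which $d$ either tends to infinity or is constant. So it suffices to prove the lower bound of Theorem~\ref{thm:ML} in these two cases.

\section{The ML-degree in the case of many states}\label{sec:States}

Suppose that $d\to\infty$ and $Q\geq N^\kappa$. Put $h:=\lceil d/\log d\rceil$ and $m:=h^{k-1}$, and give every class the box $[h]^k$. Since $d^{k-1}/(r-1)=Qb/d\geq Qk/2$, we have
\begin{equation}\label{eq:m}
\frac{m}{r-1}\geq\frac k2\,Q\,(\log d)^{-k}=\frac k2\,Q^{1-o(1)}.
\end{equation}

We use the following theorem of Abo, Ottaviani, and Peterson \cite[Theorem 5.2]{AOP}. Let $k\geq3$ and $s:=\lfloor h^k/(k(h-1)+1)\rfloor$. If $r\leq h\lfloor s/h\rfloor$, then the $r$-th secant variety of $(\PP^{h-1})^k$ has the expected dimension $r(k(h-1)+1)-1$.

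The condition on $r$ holds if $r+h\leq m/k$. For large $d$ we have $m/k\geq2r$ by \eqref{eq:m}, and $m/k\geq2h$ since $k\geq3$. So the frame is regular by Terracini's lemma and Lemma~\ref{lm:Regular}(2).

Take $a^0$ general and positive. Let $v_\alpha=1$ if $\rho(\alpha)=1$, and $v_\alpha=0$ otherwise. Then $E$ is a sum of $k(d-h)$ functions in disjoint sets of variables, one for each variable $j$ and each state $s\geq h$. In terms of $y:=(a_{cj}(s))_c\in\RR^r$, this summand is
\[ E_j(y)=\sum_{\beta\in[h]^{k-1}}\log|\la f_\beta,y\ra|-\la F,y\ra,\quad
f_\beta:=\Bigl(\prod_{i\neq j}a^0_{ci}(\beta_i)\Bigr)_c,\quad F:=\sum_\beta f_\beta. \]

\begin{lm}\label{lm:Linear}
The function $E_j$ has at least $\binom{m-1}{r-1}$ non-degenerate local maxima.
\end{lm}

\begin{proof}
We first show that any $r$ of the vectors $f_\beta$ and $F$ are independent. It suffices to check this for the specialization $a^0_{ci}(s)=z_c^{sh^i}$, with indeterminates $z_c$. Then $f_\beta=(z_c^{n_\beta})_c$ with distinct exponents $n_\beta$. The determinant of $r$ of the $f_\beta$ is an alternant, and a determinant involving $F$ is a signed sum of $m-r+1$ different alternants. Both are non-zero.

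So the hyperplanes $\la f_\beta,y\ra=0$ are in general position in the affine space $\la F,y\ra=1$, where they have $\binom{m-1}{r-1}$ bounded chambers \cite{Zaslavsky}. On the open cone over such a chamber, $E_j$ has negative definite Hessian and tends to $-\infty$ both at the boundary and at infinity. Hence it has a non-degenerate maximum there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ML} for $d\to\infty$]
By Lemma~\ref{lm:Linear}, we can apply Lemma~\ref{lm:Limit}(1) with
\[ \log M\geq k(d-h)(r-1)\log\frac{m-1}{r-1}. \]
Since $k(d-h)=(1-o(1))b$, the right-hand side is at least $(1-o(1))D\log Q$ by \eqref{eq:m}.
\end{proof}

\section{The ML-degree in the case of many variables}\label{sec:Variables}

Now $d$ is fixed and $k\to\infty$. For $\gamma\in[d]^n$ and $z=(z_j(s))_{1\leq j\leq n,\,s\neq0}$, put $z(\gamma):=\sum_{j:\,\gamma_j\neq0}z_j(\gamma_j)$. Let $T_n$ be the number of chambers of the arrangement of the hyperplanes $\xi+z(\gamma)=0$, $\gamma\in[d]^n$, in the space with coordinates $(\xi,z)$. For $d=2$ this is the number of Boolean threshold functions, and the next lemma is Zuev's theorem \cite{Zuev}. We adapt his argument, and that of Odlyzko \cite{Odlyzko}, to general $d$.

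\begin{lm}\label{lm:Threshold}
For fixed $d$ we have $\log T_n\geq(1-o(1))(d-1)n^2\log d$ as $n\to\infty$.
\end{lm}

\begin{proof}
Let $\nu(\gamma)\in\RR^{nd}$ be the concatenation of the $n$ unit vectors indexed by $\gamma_1,\ldots,\gamma_n$. The vectors $\nu(\gamma)$ satisfy the same linear relations as the normals of our hyperplanes. By Zaslavsky's theorem \cite{Zaslavsky}, an arrangement has at least as many chambers as flats. So $T_n$ is at least the number of subspaces spanned by sets of vectors $\nu(\gamma)$.

Fix $0<\eta<1$ and put $m:=(d-1)\lfloor(1-\eta)n\rfloor$. We claim that $m+1$ vectors $\nu(\gamma)$, drawn independently and uniformly, are linearly dependent with probability at most $d^{-n+o(n)}$.

Granting the claim, the span of $m$ random vectors contains on average at most $d^{o(n)}$ of the $\nu(\gamma)$. By Markov's inequality, at least half of the $d^{nm}$ sequences of length $m$ span a subspace containing at most $d^{o(n)}$ of them. Each such subspace arises from at most $d^{o(n)m}$ sequences. Thus $\log T_n\geq(1-o(1))nm\log d$, and we let $\eta$ tend to $0$.

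To prove the claim, let $\pi_s$ be the probability that $s$ random vectors form a minimal dependent set. We must bound $\sum_{s=2}^{m+1}\binom{m+1}{s}\pi_s$. Write the $s$ vectors as the columns of a matrix with rows indexed by pairs $(j,t)$. In the event considered, this matrix has rank $s-1$, and its kernel is spanned by a vector $\lambda$ without zero entries.

First let $s\leq\sqrt n$. The rows belonging to some $s-1$ of the variables already determine $\lambda$. For each other variable, the relation $\lambda$ determines the letter in the last column from the letters in the other columns. Hence $\pi_s\leq n^sd^{s-n}$, and these $s$ contribute at most $d^{-n+o(n)}$ to the sum.

Next let $s>\sqrt n$. The all-one vector lies in the row space. Extend it to a basis by a set $R$ of $s-2$ rows; there are at most $2^{nd}$ possibilities for $R$. Since $|R|<(d-1)(1-\eta)n$, at least $\eta n$ variables $j$ have two states $t_j,t_j'$ whose rows are not in $R$.

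Fix $R$ and these pairs of states. Reveal all letters except for the choices between $t_j$ and $t'_j$. This determines the rows in $R$, and hence $\lambda$. Let $I_j$ be the set of columns whose $j$-th letter is $t_j$ or $t'_j$. The row $(j,t_j)$ is the indicator of a uniformly random subset of $I_j$. By Erd\H{o}s's form of the Littlewood--Offord inequality \cite{Erdos}, it is orthogonal to $\lambda$ with conditional probability at most
\[ 2^{-|I_j|}\binom{|I_j|}{\lfloor|I_j|/2\rfloor}\leq(|I_j|+1)^{-1/2}. \]
These events are conditionally independent. The numbers $|I_j|$ are independent and binomial with parameters $s$ and $2/d$. So $(|I_j|+1)^{-1}$ has mean at most $d/(2s)$, and its square root has mean at most $(d/(2s))^{1/2}$. Therefore $\pi_s\leq2^{nd}(d/(2\sqrt n))^{\eta n/2}$ for large $n$. These $s$ contribute at most $e^{O(n)}n^{-\eta n/4}=o(d^{-n})$ to the sum.
\end{proof}

We now choose the frame. Put $h:=\lceil\log_d(rk^2d^2)\rceil$ and $n:=k-4-h$. Then $n=\log_dQ+O(\log k)$, so $n=(1+o(1))\log_dQ\to\infty$. A Hamming ball of radius $2$ in $[d]^h$ has at most $k^2d^2$ elements. So we can greedily choose words $\beta_1,\ldots,\beta_{r-1}\in[d]^h$ pairwise at distance at least $3$.

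Write cells as elements of $[d]^3\times[d]\times[d]^h\times[d]^n$, and set
\[ A_0:=\{111\}\times[d]\times[d]^h\times\{0\},\qquad A_c:=\{(000,0,\beta_c,0)\}\quad(c\geq1). \]
This frame is regular by Lemma~\ref{lm:Regular}(1). Let $a^0_{04}:=(-1,2,\ldots,2)$, and let all other heavy entries equal $1$.

We put $v_\alpha=1$ on the cells with $\rho(\alpha)=1$, and on the cells
\begin{equation}\label{eq:Tie}
\alpha=(100,0,\beta,\gamma),
\end{equation}
where $\gamma\in[d]^n$ is arbitrary and $\beta$ differs from some $\beta_c$ in exactly one position. All other weights are zero.

\begin{lm}\label{lm:Chambers}
The limit function has at least $\bigl(T_n\,d^{\,n(h(d-1)-1)}\bigr)^{r-1}$ non-degenerate local maxima.
\end{lm}

\begin{proof}
We restrict to positive $x$ and use the coordinates $y_i:=\log x_i$. For $\rho(\alpha)=1$, the polynomial $\bar p_\alpha$ is a non-zero multiple of a single light entry. Up to a constant, these cells contribute $\sum_i(n_iy_i-F_ie^{y_i})$ to $E$, with $n_i\geq1$. Here $F_i=(2d-3)d^h$ for entries of class $0$, and $F_i=1$ for the others.

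Consider a cell \eqref{eq:Tie}, and let $|\gamma|$ be the number of non-zero letters of $\gamma$. This cell is at distance $2+|\gamma|$ from both $A_0$ and $A_c$, and further from all other boxes. Because $a^0_{04}(0)=-1$, we find $\bar p_\alpha=e^U-e^V$. Here $U$ and $V$ are the sums of the coordinates $y_i$ occurring in the terms of class $c$ and class $0$, respectively. The function
\[ \log|e^U-e^V|=V+\log|e^{U-V}-1| \]
is concave on both sides of the hyperplane $U=V$, and it is at most $\max(U,V)$.

So on each chamber of the arrangement of these hyperplanes, $E$ has negative definite Hessian and tends to $-\infty$ at the walls and at infinity. Each chamber therefore contains a non-degenerate maximum.

It remains to count chambers. The hyperplane of \eqref{eq:Tie} has the form $\xi_{c\beta}+z_c(\gamma)=0$. Here $z_c$ consists of the differences between the coordinates of class $c$ and of class $0$ in the last $n$ variables. The linear form $\xi_{c\beta}$ involves the coordinate of class $c$ for the letter in which $\beta$ differs from $\beta_c$, and no other form involves that coordinate. Hence all the $\xi_{c\beta}$ and all the components of the $z_c$ are linearly independent, and the number of chambers is a product over $c\geq1$.

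For fixed $c$ there are $h(d-1)$ words $\beta$. The first of them gives $T_n$ chambers. In each of these, choose a point at which the $d^n$ numbers $z_c(\gamma)$ are distinct. Each of the remaining $\xi_{c\beta}$ can then be placed in any of $d^n+1$ intervals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ML} for constant $d$]
By Lemmas~\ref{lm:Threshold} and~\ref{lm:Chambers}, we can apply Lemma~\ref{lm:Limit}(1) with
\[ \log M\geq(1-o(1))(r-1)(d-1)(n+h)\,n\log d=(1-o(1))D\log Q. \qedhere \]
\end{proof}

\section{The number of modes}

The critical points found so far rely on parameters of both signs. To obtain modes we need a construction in the positive orthant. It is built from the following function.

\begin{lm}\label{lm:Gadget}
There is an absolute constant $K$ such that, for every $q\geq1$ and with $w_i:=K^{-i}$, the function
\[ G(x,y,x',y'):=\sum_{i=0}^qw_i\log\bigl(xy+16w_i^{-2}x'y'\bigr)-x-y-x'-y' \]
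has at least $q$ non-degenerate local maxima in $\RR_{>0}^4$.
\end{lm}

\begin{proof}
Substitute $(x,y,x',y')=\lambda(e^\sigma,e^{-\sigma},te^{\sigma'},te^{-\sigma'})$, and put $\mu:=\lambda(1+t)$ and $W:=\sum_iw_i$. Then
\[ G=2W\log\mu-2\mu+\varphi(t)-2\lambda\bigl(\cosh\sigma-1+t(\cosh\sigma'-1)\bigr), \]
where
\[ \varphi(t):=\sum_iw_i\log(1+16t^2/w_i^2)-2W\log(1+t). \]
So each non-degenerate local maximum of $\varphi$ gives one of $G$, with $\mu=W$ and $\sigma=\sigma'=0$.

Put $\chi(z):=16z^2/(1+16z^2)$. For $1\leq i\leq q$ and $z\in[1/2,2]$ we have
\[ \frac12\varphi'(w_iz)=\frac1z\sum_{l=0}^qK^{i-l}\chi(K^{l-i}z)-\frac{W}{1+w_iz}. \]
Both $\chi(z)$ and $z\chi'(z)$ are $O(\min(1,z^2))$ for $z>0$. So the $l$-th term of the sum is $O(K^{-|l-i|})$ in the $C^1$-norm on $[1/2,2]$. In that norm, and uniformly in $i$ and $q$,
\[ \frac12\varphi'(w_iz)=\frac{16z}{1+16z^2}-1+O(1/K). \]
The main term has negative derivative on $[1/2,2]$, and it decreases from $3/5$ to $-33/65$. For large $K$, therefore, $\varphi$ has a non-degenerate local maximum in each of the $q$ disjoint intervals $[w_i/2,2w_i]$.
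\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Modes}]
Only the lower bounds remain. Let $g$ be an integer nearest to $k/4$, and put $h:=k-2g$. Then $h\geq k/3$ and $gh\geq k(k-1)/8$. Put $\tau:=r$ if $d\geq2r$, and $\tau:=1$ otherwise, so that $d-\tau\geq(d-1)/2$. Give every class the box $A:=[d]^h\times[\tau]^{2g}$.

This frame is regular by Lemma~\ref{lm:Regular}(3). Indeed, if $d\geq2r$, we use the cells $(c,\ldots,c)$ with $c\in[r]$. If $d<2r$, then $r=N^{o(1)}$ forces $k\to\infty$, and eventually $d^{\lfloor h/3\rfloor}\geq r$. We then use cells $(\beta,\beta,\beta,0,\ldots,0)$ with $\beta\in[d]^{\lfloor h/3\rfloor}$.

The set $[d]^h$ contains $r$ disjoint boxes of a common size $q+1\geq d^h/r^2$. If $r\leq d$, split the range of the first coordinate; otherwise, fix the first $\lceil\log_dr\rceil$ coordinates. Since $d^h\geq N^{1/3}$, we have $\log q=(1-o(1))h\log d$. Number the cells $\beta$ of each box by $i(\beta)\in\{0,\ldots,q\}$ in mixed radix, so that $i(\beta)$ is a sum of functions of the separate coordinates.

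Group the classes into $\lfloor r/2\rfloor$ pairs, and assign one of these boxes to each pair. On the first $h$ variables, the two classes of a pair receive the rank-one tensors
\[ f(\beta):=\omega,\qquad f'(\beta):=K^{2i(\beta)} \]
on their box, extended by zero. The constant $\omega>0$ is chosen below. If $r$ is odd, the remaining class receives the indicator of another box. On the last $2g$ variables, the heavy part of every vector is $(1,0,\ldots,0)$. This defines $a^0$. The linear part of $E$ is $-\sum_cF_c\sum_{j,s}a_{cj}(s)$, summed over light entries, where $F_c$ is the sum of the tensor given to class $c$. We absorb the factors $F_c$ into the light entries.

Group the last $2g$ variables into $g$ pairs as well. Fix a pair of classes, a pair of variables, and a state $s\geq\tau$. Let $x,y$ be the two corresponding light entries of the first class, and $x',y'$ those of the second. Consider the cell that equals $\beta$ on the first $h$ variables, $s$ on the chosen pair of variables, and $0$ elsewhere, where $\beta$ lies in the box of the chosen classes. All other classes vanish on this cell. With $F,F'$ the sums of $f,f'$, we obtain
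\[ \bar p_\alpha=\frac{\omega}{F^2}\,xy+\frac{K^{2i(\beta)}}{F'^2}\,x'y'. \]
Since $F=\omega(q+1)$, the choice $\omega:=16F'^2/(q+1)^2$ makes this a positive multiple of $xy+16K^{2i(\beta)}x'y'$. Give this cell the weight $K^{-i(\beta)}$. For the unpaired class, give weight $1$ to a single such cell for each pair of variables and each $s\geq\tau$. All other weights are zero.

Up to a constant, $E$ is now a sum of functions in disjoint sets of variables, which together involve every light entry. There are $\lfloor r/2\rfloor g(d-\tau)$ copies of $G$. If $r$ is odd, there are also copies of $\log(xy)-x-y$, which has a non-degenerate maximum at $(1,1)$. By Lemma~\ref{lm:Gadget}, we can apply Lemma~\ref{lm:Limit}(2) with
\[ \log M=\lfloor r/2\rfloor\,g(d-\tau)\log q\geq\bigl(\tfrac1{32}-o(1)\bigr)(r-1)(d-1)k(k-1)\log d. \]
Since $r=N^{o(1)}$, we have $\log Q=(1+o(1))(k-1)\log d$. So the right-hand side is $(\frac1{32}-o(1))D\log Q$, as required. For $d=2$ we have $d-\tau=1$ and $gh=(1+o(1))k^2/8$, which gives the last statement.
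\end{proof}

\section{Conclusion}

Our results are asymptotic on a logarithmic scale. They give no exact formula for the ML-degree, and they do not cover nearly saturated models, where $D=N^{1-o(1)}$. For the number of modes, a constant factor in the exponent remains undetermined, and we do not know which of the two bounds is closer to the truth. Finally, the tables that we construct have entries of very different sizes. It would be interesting to know how many modes can occur when the sample size is polynomial in the number of parameters.

\end{document}
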